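\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\XX}{\mathscr X}
\newcommand{\bu}{\bar u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfx}{\mathsf x}
\newcommand{\sfS}{\mathsf S}
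\newcommand{\dd}{\,\mathrm d}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{Argmin}

\begin{document}

\title[Phase-field fracture in three dimensions]{BV solutions and staggered approximations of phase-field fracture in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crack growth in the Ambrosio--Tortorelli phase-field model is a nonconvex rate-independent process, whose solutions may jump in time. For planar bodies, the staggered algorithm used in computations is known to converge to a $\BV$ solution, that is, to an evolution with an exact energy balance in which the jumps are resolved. The proofs depend on an integrability property of the strain which is not available in dimension three.

We prove the three-dimensional result for bodies with smooth faces and edges and mixed boundary conditions. The gradient term is the standard one, the residual stiffness is any positive number, and the usual tension--compression splits are allowed. We also treat a vanishing-viscosity approximation, and descent methods which return incremental critical points.

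The limit is taken by arclength reparametrization and a contact potential. The new ingredient is a uniform Morrey estimate for the elastic system, which holds because the phase field is subharmonic up to a bounded term.
\end{abstract}

\maketitle

\section{Introduction}

Phase-field models describe a brittle crack by a scalar field $z$, equal to $1$ in the sound material and close to $0$ in a thin layer around the crack. They were derived in \cite{BFM} from the variational theory of \cite{FM} and the approximation of \cite{AT}. They have become a standard tool of computational mechanics, largely because they can follow three-dimensional cracks of unknown shape. For a body $\Omega$ subject to a boundary displacement $g(t)$, the energy is
\begin{equation}\label{energy}
\cE_t(u,z)=\int_\Omega\Big((z^2+\eta)\,\psi_+(e_t(u))+\psi_-(e_t(u))\Big)
+\frac{G_c}2\int_\Omega\Big(\ell|\nabla z|^2+\frac{(1-z)^2}{\ell}\Big).
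\end{equation}
Here $e_t(u)$ is the symmetric gradient of the displacement $u+g(t)$, the constants $\eta,G_c,\ell$ are positive, and $\psi_+$ is the part of the elastic energy that the crack can release. Cracks do not heal, and slow loading leads to the rate-independent system
\begin{equation}\label{DN0}\tag{DN$_0$}
\partial_u\cE_t(u,z)=0,\qquad \dot z\le0,\qquad \partial_z\cE_t(u,z)\le0,\qquad \partial_z\cE_t(u,z)[\dot z]=0 .
\end{equation}
The energy is convex in each variable but not in the pair, so one has to expect jumps. We begin by recalling the known ways of giving a meaning to \eqref{DN0}.

\medskip\paragraph{\textbf{Energetic and local solutions.}}
Global minimization at each time step produces evolutions which conserve energy, in any dimension \cite{Gia,TM}. These may jump across energy barriers, and they are not what is computed. In practice one minimizes alternately in $u$ and in $z$, as proposed in \cite{BFM}. Splitting methods of this kind lead in any dimension to local solutions, see \cite{Rou}, which obey an energy \emph{inequality}. An inequality says neither where the missing energy goes nor how a jump takes place.

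\medskip\paragraph{\textbf{BV solutions and the restriction to the plane.}}
Mielke, Rossi and Savar\'e \cite{MRS}, building on \cite{EM}, showed in finite dimensions how to recover this information; see \cite{MRS2} for Banach spaces. One parametrizes the approximate trajectories by arclength and expresses their dissipation by a \emph{contact potential}, which is $1$-homogeneous in the velocity. Lower semicontinuity gives one energy inequality in the limit, and the chain rule gives the other. The limits are called $\BV$ solutions.

Knees and Negri \cite{KN} found that the staggered algorithm fits into this picture, if velocities are measured in the norms defined by the partial Hessians of $\cE$. They proved its convergence to a parametrized $\BV$ solution for $\Omega\subset\R^2$. Almi and Negri \cite{AN} included tension--compression splits, and $L^2$-viscous approximations were treated in \cite{Neg,Alm}, again in the plane. The three-dimensional existence results for $\BV$ solutions known to us change the model: the term $|\nabla z|^2$ is replaced by an $H^{3/2}$ seminorm in \cite{KRZ13} and by $|\nabla z|^q$ with $q>3$ in \cite{KRZ15}.

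The obstruction is the coupling term. Both the length estimate and the chain rule rest on an inequality of the form
\begin{equation}\label{intro-form}
\|\zeta\,e_t(u)\|_{L^2}\le\delta\|\zeta\|_{H^1}+C_\delta\|\zeta\|_{L^1}\qquad\text{for every }\delta>0 .
\end{equation}
In dimension $d$ this follows from a bound for $\nabla u$ in $L^q$ with $q>d$. For rough coefficients one only has some $q>2$, see \cite{HMW}, and that suffices exactly when $d=2$. One cannot appeal to H\"older regularity instead, since for $d\ge3$ it fails for general elliptic systems with measurable coefficients \cite{DG}.

\medskip\paragraph{\textbf{The three-dimensional case.}}
We remove the restriction to the plane for the energy \eqref{energy} itself. The starting point is that every phase field produced by the algorithm satisfies $-\Delta z\le\ell^{-2}$, whatever the displacement was. A bounded function with this property need not be continuous. Around each point, however, it is close to a constant \emph{at all but a bounded number of scales}. At the good scales the elastic energy decays as in a homogeneous body, and the bad ones cost only a fixed factor. This yields the uniform estimate
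\[
\int_{\Omega\cap B_r(y)}|\nabla u|^2\le M r^{1+\alpha},\qquad\alpha>0,
\]
of Theorem \ref{thm:morrey}, and \eqref{intro-form} follows.

The strategy of \cite{MRS} can then be carried out. Theorem \ref{thm:length} bounds the length of the staggered trajectories in $H^1\times H^1$, independently of the time step and of the number of inner iterations. Our main result, Theorem \ref{thm:main}, states that along a subsequence they converge strongly to a parametrized $\BV$ solution. The same holds for a viscous regularization of \eqref{DN0}. In the original time variable the limit is in equilibrium outside a countable set $J$, and
\[
\cE_t(u(t),z(t))+\sum_{r\in J,\ r<t}\Delta(r)=\cE_0(u_0,z_0)+\int_0^t\partial_t\cE_r(u(r),z(r))\dd r ,
\]
where $\Delta(r)\ge0$ is the dissipation along the transition at time $r$. Finally, Theorem \ref{thm:critical} shows that energy is lost only at jumps for every descent method which returns incremental critical points.

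The energy norms and the polygonal interpolation below are taken from \cite{KN}. The use of the monotonicity of $z$ to sum the last term of \eqref{intro-form} follows \cite{KRZ13,KN}.

\medskip\paragraph{\textbf{Scope and open questions.}}
We allow edges of any opening less than $2\pi$, and curves along which the boundary condition changes type, but no vertices. This assumption is used only to prove Theorem \ref{thm:morrey}. Our viscosity is given by the energy norm. An $L^2$ viscosity does not preserve the bound on $-\Delta z$, and we do not treat it. As in the planar theory, we do not claim that the limit is unique.

\subsection*{Plan of the paper}
Section \ref{s:setting} fixes the setting, states the Morrey estimate and introduces the approximations. In Section \ref{s:contact} we study the contact potential and prove the length bounds. Section \ref{s:BV} contains the definition of parametrized and $\BV$ solutions and the convergence theorem, and Section \ref{s:critical} deals with incremental critical points. The proof of the Morrey estimate, which is independent of the evolution, is given in Section \ref{s:aux}.

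\section{Admissible states and their staggered and viscous evolutions}\label{s:setting}

\subsection{Geometry and energy}
Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain and $\Gamma_D\subset\partial\Omega$ a closed set of positive area. A \emph{wedge} is a pair $(W,\Gamma)=(\Sigma\times\R,\gamma\times\R)$ of one of two kinds. Either $\Sigma=\R^2$ and $\gamma=\emptyset$, or $\Sigma$ is an open sector with vertex $0$ and opening in $(0,2\pi)$, and $\gamma$ is the union of none, one or both of its closed sides. We assume:
\begin{enumerate}
\item[(G)] for each $y_0\in\overline\Omega$ there are a wedge $(W,\Gamma)$ and a $C^1$ diffeomorphism $\Phi$, defined near $\overline{B_1}$, with $\Phi(0)=y_0$ and
\[
B_1\cap\Phi^{-1}(\Omega)=B_1\cap W,\qquad B_1\cap\Phi^{-1}(\Gamma_D)=B_1\cap\Gamma ;
\]
\item[(W)] the functions $\psi_\pm:\R^{3\times3}_{\rm sym}\to[0,\infty)$ are convex, vanish at $0$ and have Lipschitz gradients, and $\psi_++\psi_-$ is strongly convex;
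\item[(L)] $g\in C^1([0,T];W^{1,p}(\Omega;\R^3))$ for some $3<p<\infty$.
\end{enumerate}

\begin{example}
Condition (G) holds for a $C^1$ domain with $\Gamma_D$ bounded by $C^1$ curves. It also holds for a circular cylinder clamped at its bases, with or without a circumferential V-notch. Condition (W) covers linear elasticity ($\psi_-=0$), the volumetric split of \cite{AMM}, and the spectral split of \cite{MWH} with nonnegative Lam\'e constant $\lambda$.
\end{example}

Write $e(u)=\sym\nabla u$ and $e_t(u)=e(u+g(t))$. We use the Hilbert spaces
\[
U=\{u\in H^1(\Omega;\R^3):u=0\text{ on }\Gamma_D\},\qquad Z=H^1(\Omega),
\]
with $\|u\|_U=\|e(u)\|_{L^2}$ and $\|\zeta\|_Z^2=G_c\int_\Omega(\ell|\nabla\zeta|^2+\ell^{-1}\zeta^2)$. By Korn's inequality $\|\cdot\|_U$ is equivalent to the $H^1$ norm. The last term of \eqref{energy} is $\frac12\|z-1\|_Z^2$. Constants $c,C>0$ depend only on the data introduced so far, and $C_\delta$ may also depend on $\delta$.

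The stress $\sigma(z,e)=(z^2+\eta)\psi_+'(e)+\psi_-'(e)$ vanishes for $e=0$. For $z,z'\in[0,1]$ it satisfies
\begin{equation}\label{sigma}
\begin{gathered}
(\sigma(z,e)-\sigma(z,e')):(e-e')\ge c|e-e'|^2,\\
|\sigma(z,e)-\sigma(z',e')|\le C|e-e'|+C|z-z'||e| .
\end{gathered}
\end{equation}
For $0\le z\le1$ let $\bu(t,z)\in U$ be the unique minimizer of $\cE_t(\cdot,z)$. These minimizers are bounded in $U$. Testing the difference of two Euler equations with the difference of the solutions, we get
\begin{equation}\label{ubar}
\|\bu(t,z)-\bu(t',z')\|_U\le C|t-t'|+C\|(z-z')\,e_t(\bu(t,z))\|_{L^2}.
\end{equation}
By dominated convergence, $\bu$ is therefore continuous for the $L^1$ convergence of $z$.

\subsection{A Morrey estimate for equilibrium displacements}

\begin{definition}[Admissible states]
We set
\[
\cZ=\big\{z\in Z:\ 0\le z\le1,\quad (z-1,\zeta)_Z\le0\ \text{ for all }\zeta\in Z,\ \zeta\ge0\big\}.
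\]
We denote by $\cU$ the closed convex hull of $\bu([0,T]\times\cZ)$ in $U$, and by $x=(t,u,z)$ the points of $\XX=[0,T]\times\cU\times\cZ$. Distances in $\XX$ are measured by $|t|+\|u\|_U+\|z\|_Z$.
\end{definition}

The set $\cZ$ contains the undamaged state $z\equiv1$. It also contains every $0\le z\le1$ with $\partial_z\cE_t(u,z)\le0$ for some $(t,u)$. It is closed and convex, and the choice $\zeta=z$ shows that it is bounded in $Z$. Hence $\cZ$ is compact in $L^1$, and so $\cU$ is compact in $U$.

\begin{theorem}[Uniform Morrey estimate]\label{thm:morrey}
There are $\alpha\in(0,1)$ and $M>0$ such that, for all $t\in[0,T]$ and $z\in\cZ$,
\begin{equation}\label{morrey}
\int_{\Omega\cap B_r(y)}\big(|\nabla\bu(t,z)|^2+|\nabla g(t)|^2\big)\le Mr^{1+\alpha}\qquad\text{for all }y\in\R^3,\ r>0 .
\end{equation}
\end{theorem}

The proof is postponed to Section \ref{s:aux}. To state the consequences we need, we introduce the \emph{energy norm}
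\[
\|\zeta\|_{t,u}^2=\|\zeta\|_Z^2+2\int_\Omega\psi_+(e_t(u))\,\zeta^2 ,
\]
with scalar product $(\cdot,\cdot)_{t,u}$.

\begin{corollary}\label{cor:form}
Let $(t,u,z),(t',u',z')\in\XX$ and $d=|t-t'|+\|u-u'\|_U$. For all $\zeta\in Z$ and $\delta>0$,
\begin{gather}
\|\zeta\,e_t(u)\|_{L^2}\le\delta\|\zeta\|_Z+C_\delta\|\zeta\|_{L^1},\label{form}\\
\|\bu(t,z)-\bu(t',z')\|_U\le C|t-t'|+\delta\|z-z'\|_Z+C_\delta\|z-z'\|_{L^1},\label{ulip}\\
\int_\Omega|\psi_+(e_t(u))-\psi_+(e_{t'}(u'))|\,|\zeta|\le d\,\big(\delta\|\zeta\|_Z+C_\delta\|\zeta\|_{L^1}\big),\label{cross}\\
\|\zeta\|_Z\le\|\zeta\|_{t,u}\le C\|\zeta\|_Z,\qquad
\big|\|\zeta\|_{t,u}-\|\zeta\|_{t',u'}\big|\le Cd^{\alpha/(6+\alpha)}\|\zeta\|_Z .\label{norms}
\end{gather}
\end{corollary}

\begin{proof}
The bound \eqref{morrey} for $\nabla\bu$ passes to convex combinations and limits, so it holds on $\cU$. Lemma \ref{le:trace} with $f=|e_t(u)|^2$ gives \eqref{form}, and hence the first part of \eqref{norms}. Inserting \eqref{form} into \eqref{ubar} gives \eqref{ulip}. Since
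\[
|\psi_+(e)-\psi_+(e')|\le C(|e|+|e'|)|e-e'|,
\]
\eqref{cross} follows from \eqref{form} and the Cauchy--Schwarz inequality. Finally, $f=|\psi_+(e_t(u))-\psi_+(e_{t'}(u'))|$ obeys a uniform Morrey bound and $\|f\|_{L^1}\le Cd$. Lemma \ref{le:trace} with $r=\min\{1,d^{1/(6+\alpha)}\}$ yields the last inequality.
\end{proof}

\subsection{The staggered scheme and the viscous equation}
Fix $z_0\in\cZ$ and put $u_0=\bu(0,z_0)$. Given times $0=t_0\le t_1\le\dots\le t_N=T$ and relaxation parameters $\omega_n\in(0,1]$, consider
\begin{equation}\label{IP}\tag{IP}
u_n=\bu(t_n,z_{n-1}),\qquad
\hat z_n=\argmin_{z\le z_{n-1}}\cE_{t_n}(u_n,z),\qquad
z_n=z_{n-1}+\omega_n(\hat z_n-z_{n-1}).
\end{equation}
We write $\tau_n=t_n-t_{n-1}$. The choice $\omega_n\equiv1$ is alternate minimization. Repeated times represent inner iterations, so every stopping rule is included.

For $\eps>0$ we also consider the viscous problem of finding $z\in C^1([0,T];Z)$, with values in $\cZ$ and $z(0)=z_0$, such that
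\begin{equation}\label{DNe}\tag{DN$_\eps$}
u=\bu(t,z),\qquad \dot z\le0,\qquad
\eps(\dot z,\zeta-\dot z)_{t,u}+\partial_z\cE_t(u,z)[\zeta-\dot z]\ge0\quad\text{for all }\zeta\le0 .
\end{equation}
Its explicit Euler discretization is \eqref{IP} with $\omega_n=\tau_n/\eps$.

\section{The contact potential and the length of the trajectories}\label{s:contact}

\subsection{Slope and contact potential}
For $x\in\XX$, the functional $\cE_t(u,\cdot)$ is quadratic on $Z$, with Hessian $(\cdot,\cdot)_{t,u}$. The partial derivatives of $\cE$ are
\begin{gather*}
\partial_t\cE(x)=\int_\Omega\sigma(z,e_t(u)):e(\dot g(t)),\qquad
\partial_u\cE(x)[\varphi]=\int_\Omega\sigma(z,e_t(u)):e(\varphi),\\
\partial_z\cE(x)[\zeta]=(z-1,\zeta)_Z+2\int_\Omega z\,\psi_+(e_t(u))\,\zeta .
\end{gather*}
Let $V(x)$ be the minimizer of $\cE_t(u,z+\zeta)$ among $\zeta\le0$. It is the only $V\le0$ such that
\begin{equation}\label{VI}
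-\partial_z\cE(x)[\zeta]\le(V,\zeta)_{t,u}\quad\text{for all }\zeta\le0,\qquad\text{with equality for }\zeta=V .
\end{equation}
Thus \eqref{DNe} reads $\eps\dot z=V(t,\bu(t,z),z)$. By \eqref{VI}, the \emph{slope} $S(x)=\|V(x)\|_{t,u}$ is also given by
\begin{equation}\label{slope}
S(x)=\sup\big\{-\partial_z\cE(x)[\zeta]:\ \zeta\le0,\ \|\zeta\|_{t,u}\le1\big\}.
\end{equation}
As in \cite{MRS}, we eliminate the viscosity parameter by minimizing over it.

\begin{definition}[Contact potential and residual]
For $x\in\XX$, $\zeta\le0$ and $\varphi\in U$ we set
\begin{gather*}
\fp(x;\zeta)=\inf_{\eps>0}\Big(\frac\eps2\|\zeta\|_{t,u}^2+\frac1{2\eps}S(x)^2\Big)=S(x)\|\zeta\|_{t,u},\\
\fq(x;\varphi)=-\partial_u\cE(x)[\varphi],\qquad \fr(x)=S(x)+\|u-\bu(t,z)\|_U .
\end{gather*}
\end{definition}

The residual $\fr$ vanishes exactly at the \emph{equilibria}, that is, where $\partial_u\cE=0$ and $\partial_z\cE\le0$. Moreover, \eqref{VI} gives
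\begin{equation}\label{contact}
-\partial_z\cE(x)[\zeta]\le\fp(x;\zeta)\qquad\text{for all }\zeta\le0 .
\end{equation}
If $S(x)>0$, equality holds if and only if $\zeta$ is a nonnegative multiple of $V(x)$.

\begin{lemma}\label{le:basic}
\begin{enumerate}[\rm(1)]
\item If $x\in\XX$, $V=V(x)$ and $\omega\in[0,1]$, then $z+\omega V\in\cZ$ and $V(t,u,z+\omega V)=(1-\omega)V$.
\item The maps $V$, $S$ and $\fr$ are bounded and Lipschitz on $\XX$.
\item If $x_k\in\XX$, $t_k\to t$, $u_k\to u$ in $U$ and $z_k\rightharpoonup z$ in $Z$, then $\liminf_kS(x_k)\ge S(x)$.
\item The maps $\partial_u\cE:\XX\to U^*$ and $\partial_z\cE:\XX\to Z^*$ are Lipschitz. Along every Lipschitz curve $\sfx=(\sft,\sfu,\sfz)$ in $\XX$, the energy is Lipschitz and
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm ds}\cE(\sfx)=\partial_t\cE(\sfx)\,\dot\sft+\partial_u\cE(\sfx)[\dot\sfu]+\partial_z\cE(\sfx)[\dot\sfz]\qquad\text{a.e.}
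\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Ad (1).} Let $\hat z=z+V$. Its positive part lies below $z$ and does not have larger energy, so $0\le\hat z\le1$ by uniqueness. For $\zeta\ge0$, minimality gives $\partial_z\cE_t(u,\hat z)[\zeta]\le0$. Hence
\[
(\hat z-1,\zeta)_Z\le-2\int_\Omega\hat z\,\psi_+(e_t(u))\,\zeta\le0 .
\]
So $\hat z\in\cZ$, and $z+\omega V\in\cZ$ by convexity. Replacing $z$ by $z+\omega V$ adds $\omega(V,\cdot)_{t,u}$ to $\partial_z\cE$, so $(1-\omega)V$ satisfies \eqref{VI} at the new point.

\textbf{Ad (2).} Boundedness follows from (1) and \eqref{norms}. For fixed $(t,u)$, let $z^*$ be the unconstrained minimizer of $\cE_t(u,\cdot)$. Then $V$ is the projection of $z^*-z$ onto the cone $\{\zeta\le0\}$, so it is $1$-Lipschitz in $z$ for the norm $\|\cdot\|_{t,u}$.

Now fix $z$, and let $V,\psi$ and $V',\psi'$ be the values of $V$ and $\psi_+$ at $(t,u)$ and at $(t',u')$. Adding the two variational inequalities and using \eqref{cross}, we get
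\[
\|V'-V\|_{t',u'}^2\le2\int_\Omega(z+V)(\psi-\psi')(V'-V)\le Cd\,\|V'-V\|_Z .
\]
Thus $V$ is Lipschitz. Since $|V|\le1$, \eqref{cross} also gives
\[
\big|\|V\|_{t,u}^2-\|V\|_{t',u'}^2\big|\le Cd\,\|V\|_Z ,
\]
whence $|\|V\|_{t,u}-\|V\|_{t',u'}|\le Cd$. So $S$ is Lipschitz, and by \eqref{ulip} so is $\fr$.

\textbf{Ad (3).} For fixed $\zeta\le0$ we have $\partial_z\cE(x_k)[\zeta]\to\partial_z\cE(x)[\zeta]$, by \eqref{cross} and dominated convergence. Also $\|\zeta\|_{t_k,u_k}\to\|\zeta\|_{t,u}$. The claim follows from \eqref{slope}.

\textbf{Ad (4).} By \eqref{sigma} and \eqref{form}, the stress is Lipschitz from $\XX$ to $L^2$. Hence $\partial_u\cE$ is Lipschitz and $\partial_t\cE$ is bounded and uniformly continuous. The claim for $\partial_z\cE$ follows from \eqref{cross} and \eqref{norms}. Formula \eqref{chain} holds along segments of the convex set $\XX$, by differentiation under the integral. Therefore $\cE$ has a first-order expansion on $\XX$ with uniform remainder, and \eqref{chain} holds wherever $\sfx$ is differentiable.
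\end{proof}

\subsection{Uniform length bounds}
By Lemma \ref{le:basic}(1) and induction, \eqref{IP} is well defined, with $u_n\in\cU$ and $z_n\in\cZ$. Its \emph{trajectory} is the polygon in $\XX$ whose $n$-th piece is
\begin{equation}\label{polygon}
(t_{n-1},u_{n-1},z_{n-1})\to(t_n,u_{n-1},z_{n-1})\to(t_n,u_n,z_{n-1})\to(t_n,u_n,z_n).
\end{equation}
The trajectory of a solution of \eqref{DNe} is the curve $t\mapsto(t,u(t),z(t))$.

\begin{theorem}[Length estimate]\label{thm:length}
Problem \eqref{DNe} has a unique solution. There is a constant $\sfS$, independent of $z_0$, $\eps$, $N$, $(t_n)$ and $(\omega_n)$, which bounds the length of all trajectories of \eqref{IP} and \eqref{DNe}. Along them,
\begin{equation}\label{residual}
\int\fr\dd t\le C\eps ,
\end{equation}
where in the case of \eqref{IP} we put $\eps=\max_n\tau_n/\omega_n$.
\end{theorem}

\begin{proof}
\emph{The staggered scheme.} Put $S_n=S(t_n,u_n,z_{n-1})$ and $d_n=\tau_n+\|u_n-u_{n-1}\|_U$. Then $\|z_n-z_{n-1}\|_Z\le\omega_nS_n$ and $d_1\le C\tau_1$. For $1\le n<N$, Lemma \ref{le:basic}(1),(2) and \eqref{ulip} give
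\begin{align*}
S_{n+1}&\le S(t_n,u_n,z_n)+Cd_{n+1}=(1-\omega_n)S_n+Cd_{n+1},\\
d_{n+1}&\le C\tau_{n+1}+\delta\,\omega_nS_n+C_\delta\|z_n-z_{n-1}\|_{L^1}.
\end{align*}
With $\delta$ small and fixed, we obtain
\[
S_{n+1}-S_n+\tfrac12\omega_nS_n\le C\tau_{n+1}+C\|z_n-z_{n-1}\|_{L^1}.
\]
Since $z_n$ decreases and lies in $[0,1]$, the $L^1$ increments add up to at most $|\Omega|$. As $S$ is bounded, summation gives $\sum_n(\omega_nS_n+d_n)\le C$, which bounds the length.

Time changes only on the first segment of \eqref{polygon}. Its points lie within distance $d_n$ of $(t_n,u_n,z_{n-1})$, where $\fr=S_n$. Hence
\[
\int\fr\dd t\le\sum_n\tau_n(S_n+Cd_n)\le\eps\sum_n(\omega_nS_n+Cd_n)\le C\eps .
\]

\emph{The viscous equation.} The map $H(t,z)=z+V(t,\bu(t,z),z)$ is Lipschitz from $[0,T]\times\cZ$ to $\cZ$, and \eqref{DNe} is equivalent to
\[
z(t)=\mathrm e^{-t/\eps}z_0+\frac1\eps\int_0^t\mathrm e^{-(t-r)/\eps}H(r,z(r))\dd r .
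\]
By convexity the right-hand side maps $C([0,T];\cZ)$ into itself. It is a contraction in an exponentially weighted norm, which gives existence and uniqueness.

The functions $u(t)$ and $S(t)=S(t,u(t),z(t))$ are Lipschitz. Since $z(t+h)=z(t)+\frac h\eps V+o(h)$, the same two ingredients as above give, for a.a.\ $t$,
\[
\dot S\le-\frac S\eps+C(1+\|\dot u\|_U),\qquad
\|\dot u\|_U\le C+\delta\frac S\eps+C_\delta\|\dot z\|_{L^1}.
\]
Therefore $\int_0^T(S/\eps+\|\dot u\|_U)\dd t\le C$. It remains to note that $\|\dot z\|_Z\le S/\eps$ and $\fr=S$.
\end{proof}

\begin{remark}
Let $\omega_n\equiv1$. By the theorem, an inner loop which is never stopped has finite length and converges to an equilibrium. One may restart from this limit at the next time step, as in \cite{KN}. The recursive inequalities then hold within each loop, and each loop starts with $S_n+d_n\le C\tau_n$. So Theorem \ref{thm:length} and the results of the next section also hold for this variant.
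\end{remark}

\section{Parametrized and $\BV$ solutions}\label{s:BV}

\subsection{Parametrized solutions}
A Lipschitz curve $\sfx=(\sft,\sfu,\sfz):[0,\sfS]\to\XX$ is called \emph{monotone} if $\dot\sft\ge0$ and $\dot\sfz\le0$ a.e. We abbreviate $\mathsf w=\bu(\sft,\sfz)-\sfu$.

\begin{definition}[Parametrized solutions]\label{def:param}
A monotone curve is a \emph{parametrized solution} of \eqref{DN0} if a.e.\ in $(0,\sfS)$
\begin{gather}
\fr(\sfx)\,\dot\sft=0,\label{Sloc}\tag{S$_{\rm loc}$}\\
(\mathsf w,\dot\sfu)_U=\|\mathsf w\|_U\|\dot\sfu\|_U,\label{Cu}\tag{C}
\end{gather}
and if for all $s\in[0,\sfS]$
\begin{equation}\label{E}\tag{E}
\cE(\sfx(s))+\int_0^s\big(\fp(\sfx;\dot\sfz)+\fq(\sfx;\dot\sfu)\big)\dd r=\cE(\sfx(0))+\int_0^s\partial_t\cE(\sfx)\,\dot\sft\dd r .
\end{equation}
\end{definition}

Condition \eqref{Cu} says that, out of elastic equilibrium, $\sfu$ can only move straight towards $\bu(\sft,\sfz)$. By convexity it implies $\fq(\sfx;\dot\sfu)\ge0$. For linear elasticity, $\fq$ is then the product of slope and speed in the norm defined by $\partial_u^2\cE$, and \eqref{E} has the form found in \cite{KN}.

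\begin{proposition}[Differential characterization]\label{prop:diff}
Every monotone curve satisfies \eqref{E} with ``$\ge$'' in place of ``$=$''. Equality holds for all $s$ if and only if, a.e.\ in $(0,\sfS)$,
\begin{equation}\label{flow}
\partial_z\cE(\sfx)[\dot\sfz]=0\ \text{ where }S(\sfx)=0,\qquad
\dot\sfz\in[0,\infty)\,V(\sfx)\ \text{ where }S(\sfx)>0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{chain}, the left side of \eqref{E} minus the right side equals
\[
\int_0^s\big(\fp(\sfx;\dot\sfz)+\partial_z\cE(\sfx)[\dot\sfz]\big)\dd r .
\]
Now apply \eqref{contact} and its equality case.
\end{proof}

Thus a parametrized solution obeys \eqref{DN0} wherever $\fr=0$. Where $\fr>0$, the external time stands still and the state descends the energy in the directions prescribed by \eqref{Cu} and \eqref{flow}.

\subsection{The limit of the approximations}
We parametrize each trajectory of \eqref{IP} or \eqref{DNe} by arclength and continue it by its final value. By Theorem \ref{thm:length}, this gives a $1$-Lipschitz monotone curve on the fixed interval $[0,\sfS]$.

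\begin{theorem}[Convergence to parametrized solutions]\label{thm:main}
Assume {\rm(G), (W), (L)} and let $z_0\in\cZ$. Let $\sfx_k$ be the trajectories of
\begin{enumerate}[\rm(a)]
\item a sequence of schemes \eqref{IP} with $\max_n\tau_n/\omega_n\to0$, or
\item the problems \eqref{DNe} with $\eps=\eps_k\downarrow0$.
\end{enumerate}
Then a subsequence converges in $C([0,\sfS];\R\times U\times Z)$ to a parametrized solution $\sfx$, with $\sfx(0)=(0,u_0,z_0)$ and $\sft(\sfS)=T$. In case {\rm(b)}, and in case {\rm(a)} if also $\max_n\omega_n\to0$, we have $\sfu\equiv\bu(\sft,\sfz)$.
\end{theorem}

For alternate minimization, (a) only asks that the time step tend to $0$.

\begin{proof}
\emph{Step 1: the approximations satisfy \eqref{Cu} and \eqref{E}.} On the second segment of \eqref{polygon}, $\dot\sfu_k$ and $\mathsf w_k$ have the same direction. On the other two, $\dot\sfu_k=0$. For viscous solutions $\mathsf w_k=0$. This proves \eqref{Cu}. On the third segment, $\dot\sfz_k$ has the direction of $V(\sfx_k)$ by Lemma \ref{le:basic}(1), and on the other two it vanishes. For viscous solutions it is a multiple of $V(\sfx_k)$ by the equation. So \eqref{flow} holds, and \eqref{E} follows from Proposition \ref{prop:diff}.

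\emph{Step 2: compactness.} Recall that $\cU$ is compact and $\cZ$ is weakly compact. By the Arzel\`a--Ascoli theorem, along a subsequence $(\sft_k,\sfu_k)\to(\sft,\sfu)$ uniformly in $\R\times U$, and $\sfz_k(s)\rightharpoonup\sfz(s)$ in $Z$ for every $s$. The derivatives converge weakly in $L^2(0,\sfS;\R\times U\times Z)$, and $\sfx$ is a monotone curve with the stated endpoints.

For each $s$, the stresses converge strongly in $L^2(\Omega)$, by \eqref{sigma} and dominated convergence, and the elastic energies converge. Since the stresses are uniformly bounded in $L^2(\Omega)$, the integrals of $\partial_t\cE(\sfx_k)\dot\sft_k$ and of $\fq(\sfx_k;\dot\sfu_k)$ converge to those of the limit. Moreover $\liminf_k\cE(\sfx_k(s))\ge\cE(\sfx(s))$.

\emph{Step 3: the energy balance.} Let $m_j=\inf_{k\ge j}S(\sfx_k)$. By \eqref{norms} and the weak lower semicontinuity of convex continuous functionals,
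\[
\liminf_k\int_0^s\fp(\sfx_k;\dot\sfz_k)\dd r\ge\liminf_k\int_0^sm_j\|\dot\sfz_k\|_{\sft,\sfu}\dd r\ge\int_0^sm_j\|\dot\sfz\|_{\sft,\sfu}\dd r .
\]
By Lemma \ref{le:basic}(3), $m_j$ increases to a function which is at least $S(\sfx)$. Letting $j\to\infty$ we find
\[
\liminf_k\int_0^s\fp(\sfx_k;\dot\sfz_k)\dd r\ge\int_0^s\fp(\sfx;\dot\sfz)\dd r .
\]
Hence $\sfx$ satisfies \eqref{E} with ``$\le$'', and Proposition \ref{prop:diff} gives equality.

The sum of the two lower semicontinuous terms in \eqref{E} therefore converges to the sum of their limit values, so each of them converges. In particular $\|\sfz_k(s)-1\|_Z\to\|\sfz(s)-1\|_Z$, and $\sfz_k(s)\to\sfz(s)$ strongly. The Lipschitz bound makes this convergence uniform in $s$.

\emph{Step 4: the remaining conditions.} Now $\fr(\sfx_k)\to\fr(\sfx)$ and $\mathsf w_k\to\mathsf w$ uniformly. From \eqref{residual} we get $\int_0^\sfS\fr(\sfx)\dot\sft\dd s=0$, which is \eqref{Sloc}. Condition \eqref{Cu} follows from the Cauchy--Schwarz inequality and
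\[
\int_0^\sfS\|\mathsf w\|_U\|\dot\sfu\|_U\le\liminf_k\int_0^\sfS\|\mathsf w_k\|_U\|\dot\sfu_k\|_U
=\lim_k\int_0^\sfS(\mathsf w_k,\dot\sfu_k)_U=\int_0^\sfS(\mathsf w,\dot\sfu)_U .
\]
Finally, $\mathsf w_k=0$ in case (b). In case (a), \eqref{ulip} gives $\|\mathsf w_k\|_U\le C\max_n(\tau_n+\omega_n)$.
\end{proof}

\subsection{$\BV$ solutions and jumps}
Let $\sfx$ be given by Theorem \ref{thm:main}. Write $\sft^{-1}(t)=[s_-(t),s_+(t)]$, and let $J$ be the at most countable set where $s_-<s_+$. We define
\[
(u,z)(t)=(\sfu,\sfz)(s_-(t)),\qquad
\Delta(t)=\int_{s_-(t)}^{s_+(t)}\big(\fp(\sfx;\dot\sfz)+\fq(\sfx;\dot\sfu)\big)\dd s\ge0 .
\]

\begin{corollary}[Existence of $\BV$ solutions]\label{cor:BV}
The pair $(u,z)$ belongs to $\BV([0,T];U\times Z)$, and $z$ is nonincreasing. At every $t\notin J$ the state $(t,u(t),z(t))$ is an equilibrium, and the approximations at time $t$ converge to it strongly. For every $t\in[0,T]$,
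\begin{equation}\label{EBV}\tag{E$_{\BV}$}
\cE_t(u(t),z(t))+\sum_{r\in J,\ r<t}\Delta(r)=\cE_0(u_0,z_0)+\int_0^t\partial_t\cE_r(u(r),z(r))\dd r .
\end{equation}
If $\sfu\equiv\bu(\sft,\sfz)$, then the jump cost is
\[
\Delta(t)=\min_\vartheta\int_0^1\fp\big((t,\bu(t,\vartheta),\vartheta);\dot\vartheta\big)\dd r ,
\]
the minimum being taken over nonincreasing Lipschitz curves $\vartheta$ in $\cZ$ from $\sfz(s_-(t))$ to $\sfz(s_+(t))$.
\end{corollary}

\begin{proof}
The variation of $(u,z)$ is at most $\sfS$. The set $\{\fr(\sfx)>0\}$ is relatively open, and $\sft$ is locally constant on it by \eqref{Sloc}. So it is contained in $\sft^{-1}(J)$. Outside this set both $\fp$ and $\fq$ vanish. Hence \eqref{E} at $s=s_-(t)$ becomes \eqref{EBV} after the change of variable $r=\sft(s)$. If $t\notin J$ and $\sft_k(s_k)=t$, then $s_k\to s_-(t)$, and so $\sfx_k(s_k)\to(t,u(t),z(t))$.

For the last claim, Proposition \ref{prop:diff} shows that the cost of any competitor is at least the energy drop between its endpoints. By \eqref{E} this drop equals $\Delta(t)$, and it is attained by $\sfz$ on $[s_-(t),s_+(t)]$.
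\end{proof}

\section{Incremental critical points}\label{s:critical}

Many implementations impose irreversibility only with respect to the previous time step, so their inner iterates need not be monotone. We now consider their output, regardless of how it was found. Let $0=t_0<\dots<t_N=T$ and $\tau=\max_n\tau_n$, and suppose that $(0,u_0,z_0)$ is an equilibrium. Consider states with $0\le z_n\le1$ and
\begin{equation}\label{CP}\tag{CP}
\begin{gathered}
u_n=\bu(t_n,z_n),\qquad z_n=\argmin_{z\le z_{n-1}}\cE_{t_n}(u_n,z),\\
R_n:=\cE_{t_n}(u_{n-1},z_{n-1})-\cE_{t_n}(u_n,z_n)\ge0 .
\end{gathered}
\end{equation}
Minimality gives $\partial_z\cE_{t_n}(u_n,z_n)\le0$. Hence $x_n=(t_n,u_n,z_n)$ is an equilibrium in $\XX$.

\begin{example}
Start from $z^0=z_{n-1}$ and iterate $u^i=\bu(t_n,z^{i-1})$, $z^i=z_{n-1}+V(t_n,u^i,z_{n-1})$. This is alternate minimization under the fixed constraint $z\le z_{n-1}$. Each sweep lowers the energy by at least $c\|u^{i+1}-u^i\|_U^2$, and $u^i$ stays in the compact set $\cU$. By the continuity of $V$ and $\bu$, cluster points exist and all of them satisfy \eqref{CP}.
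\end{example}

\begin{theorem}[Convergence of incremental critical points]\label{thm:critical}
Let $(u_\tau,z_\tau)$ be the right-continuous piecewise constant interpolants of solutions of \eqref{CP}. Every sequence $\tau\downarrow0$ has a subsequence along which they converge strongly in $U\times Z$, at every $t$, to some $(u,z)\in\BV([0,T];U\times Z)$. The limit is an equilibrium at every time, $z$ is nonincreasing, and
\[
R(t):=\cE_0(u_0,z_0)+\int_0^t\partial_t\cE_r(u(r),z(r))\dd r-\cE_t(u(t),z(t))
\]
is a nondecreasing pure jump function, which jumps only where $z$ does.
\end{theorem}

\begin{proof}
\emph{Step 1: estimates.} We have $z_n-z_{n-1}=V(t_n,u_n,z_{n-1})$ and $V(x_{n-1})=0$. By Lemma \ref{le:basic}(2),
\[
\|z_n-z_{n-1}\|_Z\le C(\tau_n+\|u_n-u_{n-1}\|_U).
\]
Combining this with \eqref{ulip} for small $\delta$, we get
\begin{equation}\label{incr}
\|x_n-x_{n-1}\|\le C(\mu_n-\mu_{n-1}),\qquad \mu_n:=t_n+\|z_0-z_n\|_{L^1}\le T+|\Omega| .
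\end{equation}
Furthermore $\partial_u\cE(x_n)=0$, and $\partial_z\cE(x_n)[z_n-z_{n-1}]=0$ by \eqref{VI}. Lemma \ref{le:basic}(4) then gives
\begin{equation}\label{quad}
0\le R_n\le C(\mu_n-\mu_{n-1})^2 .
\end{equation}
By Helly's theorem, along a subsequence $z_\tau(t)\rightharpoonup z(t)$ in $Z$ for every $t$. Consequently $u_\tau(t)\to u(t)=\bu(t,z(t))$ in $U$, and $(u,z)$ has bounded variation.

\emph{Step 2: strong convergence.} We prove an inequality of Lewy--Stampacchia type. Put $\psi_n=\psi_+(e_{t_n}(u_n))$ and $f_\tau=2\max_n\psi_n$. Since $f_\tau\le2\psi_0+2\sum_n|\psi_n-\psi_{n-1}|$, estimates \eqref{form}, \eqref{cross} and \eqref{incr} yield
\begin{equation}\label{ftau}
\int_\Omega f_\tau|\zeta|\le\delta\|\zeta\|_Z+C_\delta\|\zeta\|_{L^1},\qquad\text{uniformly in }\tau .
\end{equation}
Let $L_\tau(\zeta)=(1-z_0,\zeta)_Z+\int_\Omega f_\tau\zeta$. We claim that
\begin{equation}\label{LS}
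0\le(1-z_n,\zeta)_Z\le L_\tau(\zeta)\qquad\text{for all }\zeta\ge0 .
\end{equation}
The first inequality holds because $z_n\in\cZ$, and the second is clear for $n=0$. Assume it for $n-1$, and let $v$ minimize $\frac12\|v-1\|_Z^2+L_\tau(v)$ among $v\ge z_n$. Then $(1-v,\zeta)_Z\le L_\tau(\zeta)$ for $\zeta\ge0$, so it suffices to show that $v=z_n$.

Take $\zeta=(v-z_{n-1})^+$. Since $v-\zeta\ge z_n$, we have $(v-1,\zeta)_Z+L_\tau(\zeta)\le0$. The induction hypothesis then gives $(v-z_{n-1},\zeta)_Z\le0$, so $v\le z_{n-1}$. Next take $\zeta=v-z_n\ge0$. Each of $v$ and $z_n$ is a competitor in the problem solved by the other, and therefore
\[
\|\zeta\|_Z^2\le2\int_\Omega z_n\psi_n\zeta-L_\tau(\zeta)\le0 .
\]
This proves \eqref{LS}.

Now let $\zeta_\tau=z_\tau(t)-z(t)$. Its negative part $\zeta_\tau^-$ tends to $0$ weakly in $Z$ and strongly in $L^1$. By \eqref{LS} and \eqref{ftau},
\[
\|\zeta_\tau\|_Z^2=(z_\tau(t)-1,\zeta_\tau)_Z+o(1)\le L_\tau(\zeta_\tau^-)+o(1)\to0 .
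\]
In particular $\fr(t,u(t),z(t))=0$.

\emph{Step 3: the energy.} By the definition of $R_n$,
\[
\cE(x_n)+\sum_{j\le n}R_j=\cE(x_0)+\int_0^{t_n}\partial_t\cE_r(u_\tau(r),z_\tau(r))\dd r .
\]
Hence $R(t)$ is the limit of $\sum_{t_j\le t}R_j$. With $\mu(t)=t+\|z_0-z(t)\|_{L^1}$, \eqref{quad} gives
\[
0\le R(t)-R(s)\le C(\mu(t)-\mu(s))^2\qquad\text{for }s<t .
\]
Given $\delta>0$, remove the finitely many points where $\mu$ jumps by more than $\delta$. Any compact interval in the remaining set splits into pieces on which $\mu$ grows by at most $2\delta$. So $R$ grows by at most $2C\delta\mu(T)$ outside the removed points. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\section{Auxiliary results}\label{s:aux}

\subsection{A trace inequality}
The following is an elementary case of the trace inequalities for Morrey measures, cf.\ \cite{Ada}.

\begin{lemma}\label{le:trace}
Let $\alpha\in(0,1)$, and let $f\ge0$ satisfy $\int_{\Omega\cap B_\rho(y)}f\le M\rho^{1+\alpha}$ for all balls. Then, for $r\in(0,1]$ and $\zeta\in Z$,
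\[
\int_\Omega f\zeta^2\le CMr^\alpha\|\zeta\|_Z^2+Cr^{-6}\|f\|_{L^1}\|\zeta\|_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
Extend $f$ by zero, and extend $\zeta$ to $\R^3$ by an operator bounded in both $H^1$ and $L^1$. Let $Q$ be a cube of side $r$ and $\zeta_Q$ the mean of $\zeta$ on it. For a.a.\ $y\in Q$,
\[
|\zeta(y)-\zeta_Q|^2\le C\Big(\int_Q\frac{|\nabla\zeta(y')|}{|y-y'|^2}\dd y'\Big)^2
\le Cr^{\alpha/2}\int_Q\frac{|\nabla\zeta(y')|^2}{|y-y'|^{1+\alpha/2}}\dd y' .
\]
Summing over dyadic annuli gives $\int_Qf(y)|y-y'|^{-1-\alpha/2}\dd y\le CMr^{\alpha/2}$ for $y'\in Q$. Hence
\[
\int_Qf|\zeta-\zeta_Q|^2\le CMr^\alpha\int_Q|\nabla\zeta|^2 .
\]
Sum over a grid of cubes and use $|\zeta_Q|\le Cr^{-3}\|\zeta\|_{L^1}$.
\end{proof}

\subsection{The equilibrium equation in a chart}
Fix $t\in[0,T]$, $z\in\cZ$ and a chart $\Phi$ as in (G). In this section $u$ and $z$ stand for $\bu(t,z)\circ\Phi$ and $z\circ\Phi$, and integrals over balls are taken over their intersection with $W$. Constants may depend on the chart, but not on $t$ or $z$. A \emph{test field} is an $H^1$ vector field on $W\cap B_1$ which vanishes on $\Gamma$ and near $\partial B_1$. Put $P=(\mathrm D\Phi)^{-1}$ and
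\[
\mathbf a(y,\xi)=|\det\mathrm D\Phi(y)|\;\sigma\big(z(y),\sym(\xi P(y))\big)P(y)^{\mathsf T}.
\]
The Euler equation for $\bu(t,z)$ becomes
\begin{equation}\label{chart}
\int\mathbf a(y,\nabla u):\nabla\varphi=\int F:\nabla\varphi\qquad\text{for all test fields }\varphi,
\end{equation}
where $|F|\le C|\nabla g(t)|\circ\Phi$, so that $\|F\|_{L^p}\le C$. We have $\mathbf a(y,0)=0$. If $m$ is a modulus of continuity of $\mathrm D\Phi$, then \eqref{sigma} gives
\begin{equation}\label{a}
\begin{gathered}
(\mathbf a(y,\xi)-\mathbf a(y,\xi')):(\xi-\xi')\ge c\,|\sym((\xi-\xi')P(y))|^2,\\
|\mathbf a(y,\xi)-\mathbf a(y',\xi')|\le C|\xi-\xi'|+C\big(|z(y)-z(y')|+m(|y-y'|)\big)|\xi| .
\end{gathered}
\end{equation}
Korn's inequality on $U$ shows that test fields satisfy $\int|\nabla\varphi|^2\le C\int|\sym(\nabla\varphi P)|^2$.

\begin{lemma}[Caccioppoli inequality]\label{le:cacc}
Let $B_\rho$ be a ball contained in $B_1$, and let $v\in H^1(W\cap B_\rho;\R^3)$ vanish on $\Gamma\cap B_\rho$. Suppose that
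\[
|A|\le C|\nabla v|,\qquad A:\nabla v\ge c|\sym(\nabla vP)|^2,\qquad\int A:\nabla\varphi=\int G:\nabla\varphi
\]
for all test fields $\varphi$ supported in $B_\rho$. Then
\[
\int_{B_{\rho/2}}|\nabla v|^2\le C\int_{B_\rho}\big(\rho^{-2}|v|^2+|G|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function for $B_{\rho/2}$ in $B_\rho$. Apply Korn's inequality to $\chi v$ and test the equation with $\chi^2v$. This gives
\[
\int\chi^2|\nabla v|^2\le C\int\Big(|\nabla\chi|^2|v|^2+\chi|\nabla\chi||v|\big(|\nabla v|+|G|\big)+\chi^2|G||\nabla v|\Big),
\]
and Young's inequality concludes the proof.
\end{proof}

If $W\ne\R^3$, let $\Theta$ be the map which multiplies the polar angle in $\Sigma$ by a constant, so as to send $W$ onto a half-space. It is bi-Lipschitz and preserves $|y|$, and $\Theta(\Gamma)$ is empty, a half-plane or a plane. If $W=\R^3$, let $\Theta$ be the identity.

Put $\kappa=1-3/p\in(0,1)$. For $y\in\overline W\cap B_{1/2}$ and $0<r<1/2$, define
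\[
\cD(y,r)=\int_{B_r(y)}|\nabla u|^2+r^{1+\kappa},\qquad
\osc(y,r)=\inf_{\lambda\in\R}\ r^{-3}\int_{B_r(y)}|z-\lambda| .
\]
By H\"older's inequality,
\begin{equation}\label{F}
\int_{B_r(y)}|F|^2\le Cr^{1+2\kappa}\le Cr^\kappa\,\cD(y,r).
\end{equation}

\begin{lemma}[Higher integrability]\label{le:meyers}
There is $\beta\in(0,1)$ such that, for every measurable function $0\le b\le1$,
\[
\int_{B_{r/2}(y)}b\,|\nabla u|^2\le C\Big(r^{-3}\int_{B_{r/2}(y)}b\Big)^\beta\cD(y,r).
\]
\end{lemma}

\begin{proof}
On a ball $B_\rho$, apply Lemma \ref{le:cacc} to $v=u-\lambda$. Here $\lambda=0$ if $B_\rho$ meets $\Gamma$, and $\lambda$ is a suitable mean of $u$ otherwise. Use the Sobolev--Poincar\'e inequality, transported by $\Theta$ from the half-space. In the first case it applies because $u$ vanishes on a part of the boundary of area at least $c\rho^2$ near $B_\rho$. For some $\Lambda\ge1$ depending on the wedge, we get
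\[
\rho^{-3}\int_{B_{\rho/2}}|\nabla u|^2\le C\Big(\rho^{-3}\int_{B_{\Lambda\rho}}|\nabla u|^{6/5}\Big)^{5/3}+C\rho^{-3}\int_{B_{\Lambda\rho}}|F|^2
\]
whenever $B_{\Lambda\rho}\subset B_1$. Gehring's lemma \cite[Ch.~V, Prop.~1.1]{Giaq}, applied to the extensions by zero, turns these reverse H\"older inequalities into the following estimate for some $q\in(2,3)$:
\[
\Big(r^{-3}\int_{B_{r/2}(y)}|\nabla u|^q\Big)^{2/q}\le Cr^{-3}\int_{B_r(y)}|\nabla u|^2+C\Big(r^{-3}\int_{B_r(y)}|F|^q\Big)^{2/q}.
\]
The right-hand side is at most $Cr^{-3}\cD(y,r)$. H\"older's inequality gives the claim with $\beta=1-2/q$.
\end{proof}

\subsection{Counting the bad scales}
This is the only place where the differential inequality in the definition of $\cZ$ enters the proof of Theorem \ref{thm:morrey}.

\begin{lemma}\label{le:scales}
There is $r_1>0$ such that, for all $y\in\overline W\cap B_{1/2}$, $r\le r_1$ and $\theta\in(0,1/4]$,
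\[
\sum_{j=0}^\infty\osc(y,\theta^jr)\le C .
\]
\end{lemma}

\begin{proof}
In the original variables, $\int_\Omega\nabla z\cdot\nabla\zeta\le\ell^{-2}\int_\Omega\zeta$ for every $\zeta\ge0$ in $H^1(\Omega)$, with no boundary condition on $\zeta$. Change variables by $\Phi$ and $\Theta$, and reflect evenly if $W\ne\R^3$. We obtain a function $0\le\tilde z\le1$ on the full ball $B_1$ such that $-\operatorname{div}(\mathbb A\nabla\tilde z)\le C$ weakly, with $\mathbb A$ bounded and uniformly elliptic.

Let $K(\rho)$ be the essential supremum of $\tilde z$ on $B_\rho(\Theta y)$. The function $K(4\rho)-\tilde z$ is a nonnegative supersolution on $B_{4\rho}(\Theta y)$, up to a bounded right-hand side. The weak Harnack inequality \cite[Thm.~8.18]{GT} bounds its mean on $B_{2\rho}(\Theta y)$ by
\[
C\big(K(4\rho)-K(\rho)+\rho^2\big).
\]
If $\Lambda$ is a Lipschitz constant of $\Theta$, the choice $2\rho=\Lambda r$ gives
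\[
\osc(y,r)\le C\big(K(2\Lambda r)-K(\Lambda r/2)+r^2\big).
\]
For $\theta\le1/4$ the intervals $(\Lambda\theta^jr/2,\,2\Lambda\theta^jr)$ are disjoint. Since $K$ is nondecreasing with values in $[0,1]$, the sum is bounded.
\end{proof}

\subsection{Decay at the good scales}
We now use the invariance of the wedge under translations in the direction $\mathbf e_3$ of its edge.

\begin{lemma}\label{le:decay}
There are $\theta\in(0,1/8)$, $\delta_0>0$ and $r_0\in(0,r_1]$ such that, for $y\in\overline W\cap B_{1/2}$ and $r\le r_0$,
\[
\osc(y,r)\le\delta_0\quad\Longrightarrow\quad\cD(y,\theta r)\le\tfrac\theta2\,\cD(y,r).
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\theta$, and $\cD=\cD(y,r)$. Let $h=2\theta r\le r/4$. Write $f^h=f(\cdot+h\mathbf e_3)$ and $v=u^h-u$. Translates of test fields supported in $B_{r/4}(y)$ are again test fields. So \eqref{chart} and \eqref{a} show that Lemma \ref{le:cacc} applies to $v$ on $B_{r/4}(y)$, with
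\[
A=\mathbf a(\cdot,\nabla u^h)-\mathbf a(\cdot,\nabla u),\qquad
G=\mathbf a(\cdot,\nabla u^h)-\mathbf a(\cdot+h\mathbf e_3,\nabla u^h)+F^h-F .
\]
We have $\int_{B_{r/4}(y)}|v|^2\le h^2\cD$ and
\[
|G|\le C\big(|z^h-z|+m(r)\big)|\nabla u^h|+|F^h|+|F| .
\]
Apply Lemma \ref{le:meyers} with $b$ equal to $|z-z^{-h}|$ on $B_{r/4}(y+h\mathbf e_3)$ and to zero elsewhere. Together with \eqref{F}, this gives
\[
\int_{B_{r/8}(y)}|\nabla v|^2\le C\big(\theta^2+\osc(y,r)^\beta+m(r)^2+r^\kappa\big)\cD .
\]
Once $\theta$ is fixed, we can choose $\delta_0$ and $r_0$ so that the bracket is at most $2\theta^2$.

Let $n=\lceil\theta^{\beta-1}\rceil$. The balls $B^i=B_{\theta r}(y+ih\mathbf e_3)$, $0\le i<n$, are disjoint. For small $\theta$ they lie in $B_{r/8}(y)$, because $n\theta\le2\theta^\beta$. For a.a.\ $y'\in B^0\cap W$ and $0\le i<n$, telescoping gives
\[
|\nabla u(y')|^2\le2|\nabla u(y'+ih\mathbf e_3)|^2+2n\sum_{l=0}^{n-1}|\nabla v(y'+lh\mathbf e_3)|^2 .
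\]
Average over $i$ and integrate over $B^0$. Applying Lemma \ref{le:meyers} to the indicator function of $\bigcup_iB^i$, we obtain
\[
\int_{B^0}|\nabla u|^2\le\frac2n\int_{\bigcup_iB^i}|\nabla u|^2+2n\int_{B_{r/8}(y)}|\nabla v|^2
\le C\Big(\frac{(n\theta^3)^\beta}n+n\theta^2\Big)\cD\le C\theta^{1+\beta}\cD .
\]
Thus $\cD(y,\theta r)\le(C\theta^{1+\beta}+\theta^{1+\kappa})\cD$. It suffices to fix $\theta$ so small that $C\theta^\beta+\theta^\kappa\le\frac12$.
\end{proof}

We can now give the \textbf{proof of Theorem \ref{thm:morrey}}.

\begin{proof}
Fix a chart and $y\in\overline W\cap B_{1/2}$. Put $\rho_j=\theta^jr_0$ and $a_j=\cD(y,\rho_j)/\rho_j$. We always have $a_{j+1}\le a_j/\theta$. By Lemma \ref{le:decay}, $a_{j+1}\le a_j/2$ whenever $\osc(y,\rho_j)\le\delta_0$. By Lemma \ref{le:scales}, this condition fails for at most $N_0=C/\delta_0$ indices, and $N_0$ does not depend on $y$, $t$ or $z$. Therefore
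\[
a_j\le(2/\theta)^{N_0}\,2^{-j}a_0\qquad\text{for all }j\ge0 .
\]
Since $a_0$ is uniformly bounded, we get $\cD(y,r)\le Cr^{1+\alpha}$ for $r\le r_0$, with $\alpha=\log2/\log(1/\theta)\le\kappa$.

Finitely many sets $\Phi(B_{1/2})$ cover $\overline\Omega$. With the smallest of the exponents $\alpha$, this proves the bound for $\nabla\bu(t,z)$ on small balls. For large balls it follows from the bound in $U$. Finally, $\int_{\Omega\cap B_r(y)}|\nabla g(t)|^2\le C\min\{r^{1+2\kappa},1\}$ by (L).
\end{proof}

\end{document}
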